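\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}

\title{Finding expanders in locally sparse graphs in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich proved that a bounded degree graph whose small vertex sets are sparser than the graph itself has an induced expander on a constant fraction of its vertices. We give a proof consisting of one extremal choice and one edge count, with no iteration and no case analysis. The proof never looks at vertex degrees. It therefore shows that the degree assumption can be dropped, and the expansion constant it delivers is at least as large as the original one. The algorithmic version of the theorem follows from the same count.
\end{abstract}

\section{Introduction and main result}\label{sec-intro}

The purpose of this note is to give a short proof of a theorem of Krivelevich \cite{Kri18} on the existence of large expanding subgraphs.

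Expansion is a useful property (see the surveys \cite{HLW06,Kri19}), and a graph that lacks it may still have a large subgraph that enjoys it. Krivelevich showed that a simple condition on the distribution of edges forces such a subgraph, and applied this to random graphs, graph minors and positional games. Two definitions are needed to state his theorem. For a graph $G$ and a vertex set $W$, let $N_G(W)$ be the set of vertices outside $W$ adjacent to some vertex of $W$, and let $e(W)$ be the number of edges with both ends in $W$.

\begin{defin}
For $\gamma>0$, a graph $H$ is a {\em $\gamma$-expander} if $|N_H(W)|\ge\gamma|W|$ whenever $W\subset V(H)$ and $|W|\le |V(H)|/2$.
\end{defin}

\begin{defin}
For $c_1>c_2>1$ and $0<\alpha<1$, an $n$-vertex graph $G=(V,E)$ is a {\em $(c_1,c_2,\alpha)$-graph} if
\begin{enumerate}
\item $|E|\ge c_1n$;
\item $e(W)<c_2|W|$ for all non-empty $W\subset V$ with $|W|\le\alpha n$.
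\end{enumerate}
\end{defin}

The second condition is referred to as local sparseness.

\begin{thm}[Krivelevich \cite{Kri18}]\label{thm-K}
Every $(c_1,c_2,\alpha)$-graph with $n$ vertices and maximum degree at most $\Delta$ has an induced $\gamma$-expander on at least $\alpha n$ vertices, where
$$
\gamma=\frac{c_1-c_2}{\Delta\cdot\left\lceil\log_2\frac1\alpha\right\rceil}\,.
$$
\end{thm}

We will prove the following stronger statement, in which $\Delta$ does not appear.

\begin{thm}\label{thm-main}
Every $(c_1,c_2,\alpha)$-graph with $n$ vertices has an induced $\gamma$-expander on more than $\alpha n$ vertices, where
$$
\gamma=\frac{c_1-c_2}{c_1\log_2\frac2\alpha}\,.
$$
\end{thm}

Theorem \ref{thm-K} follows at once, with its exact constant. Indeed, the average degree is at least $2c_1$, so $\Delta\ge 2c_1$; also $\log_2\frac2\alpha=1+\log_2\frac1\alpha\le 2\left\lceil\log_2\frac1\alpha\right\rceil$. Hence $c_1\log_2\frac2\alpha\le\Delta\left\lceil\log_2\frac1\alpha\right\rceil$.

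Our argument also gives the algorithmic result of \cite{Kri18}. Here we keep the degree bound, in order to use the Cheeger inequality.

\begin{thm}[Krivelevich \cite{Kri18}]\label{thm-alg}
Fix $c_1>c_2>1$, $0<\alpha<1$ and $\Delta>0$. For some constant $\gamma'>0$ there is a polynomial time algorithm for the following task. The input is a graph with $n$ vertices, at least $c_1n$ edges and maximum degree at most $\Delta$. The output is either a non-empty set $U$ with $|U|\le\alpha n$ and $e(U)\ge c_2|U|$, or an induced $\gamma'$-expander on at least $\alpha n$ vertices.
\end{thm}

We now compare our proof with earlier work. The proof in \cite{Kri18} runs in up to $\lceil\log_2\frac1\alpha\rceil$ rounds. Each round takes a minimal subgraph of a prescribed density, and then tries to move to a subset of at most half the size and of slightly lower density. Once the process is shown to stop, edge expansion is checked separately for small and for large sets, and is converted into vertex expansion by dividing by $\Delta$. The same iteration is sketched in \cite[Section 6]{Kri19}, along with a non-explicit way to finish after the first round. Brada\v{c}, Dragani\'c and Sudakov \cite{BDS23} use it again in a variant that controls the density of the expander. All of these arguments need the degree bound, and we are not aware of an earlier proof that avoids it. The proof below has no rounds, treats all sets alike, and bounds the vertex boundary directly.

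Two of its ingredients are borrowed from the theory of sublinear expanders of Koml\'os and Szemer\'edi \cite{KS94,KS96}; see also \cite{SS15,Tom24} and \cite[Section 3]{Mon26}. One is to choose a subgraph that is extremal for a notion of density depending on its order. The other is to cover the edges by the two sets $W\cup N(W)$ and $V\setminus W$. Our contribution is a density threshold for which these two ideas prove the whole theorem. It is a continuous version of the sequence of densities used in \cite{Kri18}, cut off at sets of size $\alpha n/2$.

Theorems \ref{thm-main} and \ref{thm-alg} are proved in the next section. The applications in \cite{Kri18} rely only on the statement of Theorem \ref{thm-K}, so we do not revisit them.

\medskip

\noindent{\bf Notation.} We write $G[U]$ for the subgraph induced by $U$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. No rounding is suppressed, and $n$ is not assumed to be large.

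\section{Proof of the main result}\label{sec-main}

Here is the idea. We fix a density threshold that grows logarithmically with the size of a set, and take a minimal set $U$ reaching it. Removing a set $W$ from $U$ lowers the threshold, and yet what remains falls short of it. So $W$ touches more than its share of the edges of $G[U]$. All these edges lie inside $W\cup N(W)$, which also falls short of the threshold, and they can fit there only if $N(W)$ is large.

\medskip

\noindent{\bf Proof of Theorem \ref{thm-main}.} Set
$$
\delta=\frac{c_1-c_2}{\log_2\frac2\alpha}\,,\qquad
f(x)=\max\left\{c_2,\ c_1-\delta\log_2\frac nx\right\}\quad(0<x\le n)\,,
$$
so that $\gamma=\delta/c_1<1$. The function $f$ is non-decreasing, $f(n)=c_1$, and the maximum is attained by the second term for all $x\ge\alpha n/2$.

Call a non-empty set $X\subseteq V$ {\em dense} if $e(X)\ge f(|X|)\,|X|$. The set $V$ is dense, so we can choose an inclusion-minimal dense set $U$. Since $f\ge c_2$, local sparseness gives $|U|>\alpha n$. We claim that $G[U]$ is a $\gamma$-expander. Put $d=f(|U|)\le c_1$.

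Suppose that $W\subset U$, $|W|\le|U|/2$, and that $S=N_{G[U]}(W)$ has size $|S|<\gamma|W|$. Then $A=W\cup S$ and $B=U\setminus W$ are non-empty proper subsets of $U$ (note that $|A|<2|W|$), so neither is dense. We have $f(|A|)\le d$. Since $|B|\ge|U|/2>\alpha n/2$ and $\log_2(1+t)\ge t$ for $0\le t\le1$, we also have
\begin{equation}\label{eq-drop}
f(|B|)=d-\delta\log_2\left(1+\frac{|W|}{|B|}\right)\le d-\delta\,\frac{|W|}{|B|}\,.
\end{equation}
Every edge of $G[U]$ lies inside $A$ or inside $B$, and $|A|+|B|=|U|+|S|$. Therefore
$$
d|U|\le e(U)\le e(A)+e(B)<d|A|+d|B|-\delta|W|=d|U|+d|S|-\delta|W|\,.
$$
Thus $|S|>\delta|W|/d\ge\gamma|W|$, a contradiction.\hfill$\Box$

\bigskip

\noindent{\bf Remark.} The same set $U$ also has the edge expansion established along the way in \cite{Kri18}. Let $W\subset U$ with $0<|W|\le|U|/2$, and let $B=U\setminus W$. By minimality, $e(W)<f(|U|/2)\,|W|=(d-\delta)|W|$. Inequality (\ref{eq-drop}) did not use the assumption on $S$, so $e(B)<d|B|-\delta|W|$. Hence
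$$
e(W,B)=e(U)-e(W)-e(B)>2\delta|W|\ge\frac{c_1-c_2}{\left\lceil\log_2\frac1\alpha\right\rceil}\,|W|\,.
$$
Moreover, $e(U)\ge c_2|U|$. Running the proof with $(c_1+c_2)/2$ in place of $c_2$ therefore recovers the variant from \cite{BDS23}, in which the expander has at least $\frac{c_1+c_2}{2}|U|$ edges and $\gamma$ is halved.

\bigskip

We turn to the algorithm, keeping $f$, $\gamma$ and the notion of a dense set as above. The proof of Theorem \ref{thm-main} used local sparseness only to get $|U|>\alpha n$, and minimality only to know that $A$ and $B$ are not dense. So it shows the following for every $n$-vertex graph $G$.
\begin{itemize}
\item[$(*)$] Let $U$ be dense with $|U|>\alpha n$, and let $W\subset U$ satisfy $|W|\le|U|/2$ and $|N_{G[U]}(W)|<\gamma|W|$. Then one of $W\cup N_{G[U]}(W)$ and $U\setminus W$ is a dense proper subset of $U$.
\end{itemize}

As in \cite{Kri18}, candidates for $W$ are supplied by the constructive Cheeger inequality \cite{Alo86,Moh89}; see also \cite[Section 4.5]{HLW06}. For a graph $H$ with at least two vertices, let $\phi(H)$ be the minimum of $e(W,V(H)\setminus W)/|W|$ over all $W$ with $0<|W|\le|V(H)|/2$. We use the inequality in the following form. There is an absolute constant $K$ such that, if $H$ has maximum degree at most $\Delta$, one can find in polynomial time a set $W$ with $0<|W|\le|V(H)|/2$ and
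\begin{equation}\label{eq-cheeger}
e(W,V(H)\setminus W)\le K\sqrt{\Delta\,\phi(H)}\;|W|\,.
\end{equation}
(The second smallest eigenvalue $\lambda$ of the combinatorial Laplacian satisfies $\lambda\le2\phi(H)$, and its eigenvector yields a set $W$ with at most $\sqrt{2\Delta\lambda}\,|W|$ outgoing edges.)

\medskip

\noindent{\bf Proof of Theorem \ref{thm-alg}.} We maintain a dense set $U$, initially $U=V$. If $|U|\le\alpha n$, output $U$; it satisfies $e(U)\ge c_2|U|$. Otherwise find a set $W$ as in (\ref{eq-cheeger}) for $H=G[U]$. If $|N_H(W)|<\gamma|W|$, replace $U$ by the smaller dense set given by $(*)$ and repeat. There are at most $n$ such replacements. If $|N_H(W)|\ge\gamma|W|$, output $H$. In this case at least $\gamma|W|$ edges of $H$ leave $W$, so (\ref{eq-cheeger}) gives $\phi(H)\ge\gamma^2/(K^2\Delta)$. As all degrees are at most $\Delta$, the graph $H$ is a $\gamma'$-expander with $\gamma'=\gamma^2/(K\Delta)^2$.\hfill$\Box$

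\medskip

Here comparisons involving the fixed parameters are assumed to be exact. For rational parameters, each of them reduces by exponentiation to comparing two integers with polynomially many digits.

\end{document}
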